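\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Orbit invariants and a short proof of global existence for
generalized Euler-Poincar\'e equations on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of T\i\u{g}lay and Vizman on global
existence and uniqueness of $H^s$ solutions with nonnegative momentum for a
class of generalized Euler-Poincar\'e equations on the circle. The class
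contains the Camassa-Holm and Degasperis-Procesi equations and their higher
order analogues. The orbit invariant turns each of these equations into a
first order ODE on the $C^1$ diffeomorphisms, and Sobolev regularity is
recovered afterwards by the chain rule. No commutator estimates, energy
estimates or mollifiers are needed.
\end{abstract}

\section{Introduction}

A generalized Euler-Poincar\'e equation on the diffeomorphism group of the
circle describes a momentum $m$ which is carried by the velocity $u$ as a
tensor density of weight $\la\in\RR$ \cite{LMT}, \cite{TV}. For the Sobolev
inertia operator of integer index $r\ge1$ it reads
\begin{equation}\label{mom}
\partial_tm+um'+\la u'm=0,\qquad m=\Phi u,\qquad
\Phi=\sum_{j=0}^r(-1)^j\partial_x^{2j}.
\end{equation}
Along the flow $\ga$ of $u$, the orbit invariant $(m\circ\ga)(\ga')^\la$ does
not change in time.

T\i\u{g}lay and Vizman \cite[Theorem 6.1]{TV} showed that initial data
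$u_0\in H^s$, $s>2r+\frac12$, with $\Phi u_0\ge0$ give rise to unique global
solutions. They construct local solutions by the method of Ebin and Marsden
\cite{EM}, from a second order ODE on the $H^s$ diffeomorphisms. This requires
estimates for nested commutators and composition lemmas in fractional Sobolev
spaces. The solutions are then continued with a mollified $H^s$ energy
estimate. The orbit invariant enters in the last step, where it preserves the
sign of $m$, as it does for the Camassa-Holm equation in \cite{CE} and for the
$\mu$DP equation in \cite{LMT}. Later work on related higher order equations
uses the Ebin-Marsden method \cite{EK}, \cite{V}, Littlewood-Paley theory
\cite{YY}, or Kato's semigroup theory with commutator estimates \cite{ADT}.

We prove the same theorem, for all $r\ge1$, all real $\la$ and all real
$s>2r+\frac12$, by using the invariant from the start. It expresses $u$ in
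terms of $\ga$, so that $\dot\ga=u\circ\ga$ becomes an ODE on the $C^1$
diffeomorphisms. Its vector field is an explicit integral, and the Lipschitz
property can be read off from the integrand. The solution then has the
required Sobolev regularity for as long as it exists. Indeed, $m$ has as many
derivatives as $\ga'$ (up to the regularity of the data), $u'$ has at least
one more, and $\log\ga'$ is the time integral of $u'\circ\ga$. Each pass around
this loop gains a derivative.

The reduction to a first order ODE is the particle-trajectory method of ideal
hydrodynamics \cite[Chapter 4]{MB}. It was applied to the Camassa-Holm equation
by Camassa \cite{C}. The closest work known to us is that of Bauer, Preston and
Valletta \cite{BPV}, who use it in $C^1$ for radial EPDiff equations. Other
Lagrangian treatments of the case $r=1$ are in \cite{Mi}, \cite{LP} and
\cite{P}. That the lifespan should not depend on the regularity is an idea
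going back to \cite{EM}, and our final use of the sign condition is the one in
\cite{TV}. What we add is the induction of lemma \ref{reg}. Together with the
converse to the conservation law in proposition \ref{orbit}, it lets the $C^1$
equation replace both the local $H^s$ theory and the energy estimate.

\medskip

The plan is the following. In section \ref{s2} we show that the equation is
equivalent to the conservation of the orbit invariant, and we write $\Phi^{-1}$
as an integral operator. In section \ref{s3} we state the global existence
theorem and prove it, by way of local existence and a persistence criterion.

\section{Generalized Euler-Poincar\'e equations and the orbit invariant}
\label{s2}

Functions on $S^1=\RR/\mathbb Z$ are real valued and are identified with
periodic functions on $\RR$. A prime denotes $\partial_x$, a dot denotes
$\partial_t$, and compositions and inverses are taken in $x$ at fixed $t$.
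Throughout,
\[
r\ge1,\qquad \la\in\RR,\qquad \si:=s-2r>\tfrac12 .
\]
Besides the operator in \eqref{mom} we allow $\Phi=\mu-\partial_x^2$ with
$r=1$, where $\mu(u)=\int_{S^1}u\,dx$. In both cases $\Phi$ is a Fourier
multiplier with a positive even symbol comparable to $(1+n^2)^r$. So it is
symmetric, commutes with $\partial_x$, and is an isomorphism $H^{q+2r}\to H^q$
for every $q$.

\begin{example}
For $\Phi=1-\partial_x^2$ the weights $\la=2$ and $\la=3$ give the Camassa-Holm
and Degasperis-Procesi equations. For $\Phi=\mu-\partial_x^2$ they give the
$\mu$CH and $\mu$DP equations.
\end{example}

We use Picard's theorem for locally Lipschitz vector fields on Banach spaces,
the differentiable dependence of ODE solutions on initial values, and two
textbook facts about Sobolev spaces on the circle.
\begin{itemize}
\item For $q>\frac12$ the space $H^q$ is a Banach algebra, and
$H^{q+k}\subset C^k$ continuously for all integers $k\ge0$.
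\item (Interpolation.) A linear operator of norm at most $C$ on both $L^2$ and
$H^N$ has norm at most $C$ on $H^q$ for $0\le q\le N$. Here the norms are the
usual weighted $\ell^2$ norms of the Fourier coefficients, so this is the
Stein-Weiss theorem \cite[Section 5.4]{BL}.
\end{itemize}

\paragraph{The Cauchy problem.}
In \cite{TV} the initial value problem for \eqref{mom} is posed as
\begin{equation}\label{cauchy}
\dot u+uu'=-\Phi^{-1}\big([u,\Phi]u'+\la u'\Phi u\big),\qquad u(0)=u_0 .
\end{equation}
Since $[u,\Phi]u'=um'-\Phi(uu')$ for $m=\Phi u$, this equation is the same as
\begin{equation}\label{div}
\dot u=-\Phi^{-1}\big((um)'+(\la-1)u'm\big).
\end{equation}
By a \emph{solution} on $[0,T)$ we mean a function in
$C([0,T),H^s)\cap C^1([0,T),H^{s-1})$ that satisfies \eqref{div}.

\paragraph{The orbit invariant.}
The lifts of the orientation preserving $C^1$ diffeomorphisms of the circle
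form the open subset
\[
\D=\{\ga\in\id+C^1(S^1):\ \ga'>0\}
\]
of the affine Banach space $\id+C^1(S^1)$. They act on $\la$--densities by
$\Theta^*_\ga m=(m\circ\ga)(\ga')^\la$.

Let $u\in C([0,T),H^s)$, and let $\ga$ be its flow: $\dot\ga=u\circ\ga$,
$\ga(0)=\id$. As $s>\frac52$, we have $u\in C([0,T),C^2)$. Therefore $\ga$ and
$\ga'$ are $C^1$ functions of $(t,x)$, with $\dot\ga'=(u'\circ\ga)\ga'$ and
$\ga'>0$, and $\ga\in C^1([0,T),\D)$. For smooth solutions the conservation of
$\Theta_\ga^*m$ is \cite[Proposition 3.1]{TV}. We need it, and its converse,
for momenta that may not be differentiable.

\begin{proposition}\label{orbit}
A function $u\in C([0,T),H^s)$ with momentum $m=\Phi u$ and flow $\ga$ is a
solution if and only if $\Theta_\ga^*m$ is independent of $t$.
\end{proposition}

\begin{proof}
The functions $u$, $u'$ and $m$ are continuous curves in the algebra $H^\si$,
so the right side of \eqref{div} lies in $C([0,T),H^{s-1})$. Hence $u$ is a
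solution exactly when $\dot m+(um)'+(\la-1)u'm=0$ in the sense of distributions
on $Q=(0,T)\times S^1$.

The map $\psi\mapsto\tilde\psi=(\psi\circ\ga)(\ga')^{1-\la}$ is a bijection of
$C^1_c(Q)$. The chain rule and the substitution $x\mapsto\ga(t,x)$ give
\[
\iint_Q m\,\big(\dot\psi+u\psi'+(1-\la)u'\psi\big)\,dx\,dt
=\iint_Q(\Theta_\ga^*m)\,\partial_t\tilde\psi\,dx\,dt .
\]
The left side vanishes for all $\psi$ if and only if $u$ is a solution. The
right side vanishes for all $\tilde\psi$ if and only if the continuous function
$\Theta^*_\ga m$ is independent of $t$.
\end{proof}

\paragraph{The Green's function.}
Let $G=\Phi^{-1}\delta$. Since $\delta\in H^{-1}$, we have $G\in H^1(S^1)$. On
$(0,1)$ the function $G$ solves a linear ODE with constant coefficients, namely
$\Phi G=0$ (in the $\mu$ case, $G''=\mu(G)$). So it agrees there with a
function $g\in C^\infty(\RR)$. For continuous $m$, the function
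$u=\Phi^{-1}m=G*m$ is then of class $C^1$, with $u'=G'*m$. Explicitly,
\begin{equation}\label{green}
u(x)=\int_{x-1}^xg(x-y)m(y)\,dy,\qquad
u'(x)=\int_{x-1}^xg'(x-y)m(y)\,dy .
\end{equation}

\section{Application: global existence and uniqueness}\label{s3}

Our goal is the following theorem of T\i\u{g}lay and Vizman.

\begin{theorem}\label{global}
Let $r\ge1$, $\la\in\RR$ and $s>2r+\frac12$. For every $u_0\in H^s(S^1)$ with
$\Phi u_0\ge0$, problem \eqref{cauchy} has exactly one solution in
\[
C([0,\infty),H^s(S^1))\cap C^1([0,\infty),H^{s-1}(S^1)).
\]
\end{theorem}

The sign condition will be used only in the proof that closes this section. We
begin with arbitrary data.

\begin{theorem}\label{local}
For every $u_0\in H^s$ there are $T\in(0,\infty]$ and a solution $u$ of
\eqref{cauchy} on $[0,T)$ such that every solution with initial value $u_0$ is
a restriction of $u$.
\end{theorem}

Put $m_0=\Phi u_0\in H^\si\subset C(S^1)$. For $\ga\in\D$ let $m_\ga$ be the
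momentum determined by $\Theta^*_\ga m_\ga=m_0$, and let $u_\ga$ be the
corresponding velocity:
\[
m_\ga=\big(m_0(\ga')^{-\la}\big)\circ\ga^{-1},\qquad u_\ga=\Phi^{-1}m_\ga .
\]
Proposition \ref{orbit} leads us to the initial value problem
\begin{equation}\label{ode}
\dot\ga=F(\ga):=u_\ga\circ\ga,\qquad\ga(0)=\id .
\end{equation}

\begin{lemma}\label{lip}
For each $R>1$ the map $F:\D\to C^1(S^1)$ is bounded and Lipschitz on the open
set $\D_R=\{\ga\in\D:\ R^{-1}<\ga'<R\}$.
\end{lemma}

\begin{proof}
Substituting $\ga(x)$ and $\ga(y)$ for $x$ and $y$ in \eqref{green}, we get
\begin{align*}
F(\ga)(x)&=\int_{x-1}^xg\big(\ga(x)-\ga(y)\big)\,
\ga'(y)^{1-\la}\,m_0(y)\,dy,\\
F(\ga)'(x)&=\ga'(x)\int_{x-1}^xg'\big(\ga(x)-\ga(y)\big)\,
\ga'(y)^{1-\la}\,m_0(y)\,dy .
\end{align*}
Here $0\le\ga(x)-\ga(y)\le1$. The functions $g$ and $g'$ are bounded and
Lipschitz on $[0,1]$, and so is $p\mapsto p^{1-\la}$ on $[R^{-1},R]$. Thus
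every factor is a bounded Lipschitz function of $\ga\in\D_R$ for the $C^1$
distance, uniformly in $x$ and $y$.
\end{proof}

By Picard's theorem, \eqref{ode} has a unique maximal solution
$\ga\in C^1([0,T),\D)$. Write $m(t)=m_{\ga(t)}$ and $u(t)=u_{\ga(t)}$. From
$\dot\ga'=(u'\circ\ga)\ga'$ we obtain
\begin{equation}\label{log}
\log\ga'(t)=\int_0^tu'(\tau)\circ\ga(\tau)\,d\tau .
\end{equation}

\begin{lemma}\label{reg}
The momentum $m$ belongs to $C([0,T),H^\si)$.
\end{lemma}

\begin{proof}
Fix $T_0<T$ and let $X^q=C([0,T_0],H^q)$, with the supremum norm. We prove by
induction that for every integer $k$ with $0\le k\le\si+1$ the operators
\begin{equation}\label{ops}
f\mapsto f\circ\ga,\qquad f\mapsto f\circ\ga^{-1},\qquad
f\mapsto(\ga')^af\quad(a\in\RR)
\end{equation}
are bounded from $X^k$ to itself.

The functions $\ga$, $\ga^{-1}$ and $\log\ga'$ are continuous in $(t,x)$. So
the operators \eqref{ops} preserve the continuous functions of $(t,x)$, which
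are dense in $X^0$, and by a change of variables they are bounded for the norm
of $X^0$. This is the case $k=0$.

Assume the claim for some $k\le\si$. The chain rule
\[
(f\circ\ga)'=\ga'\cdot(f'\circ\ga),\qquad
(f\circ\ga^{-1})'=(f'/\ga')\circ\ga^{-1}
\]
shows that the first two operators are bounded on $X^{k+1}$. Next, $m_0\in H^k$
gives $m=(m_0(\ga')^{-\la})\circ\ga^{-1}\in X^k$, and so
$u'\in X^{k+2r-1}\subset X^{k+1}$. Hence $u'\circ\ga\in X^{k+1}$, and
$\log\ga'\in X^{k+1}$ by \eqref{log}. Since $X^{k+1}$ is a Banach algebra, it
contains $(\ga')^a=\exp(a\log\ga')$, and the third operator is bounded on it as
well. This completes the induction.

Now take $N=\lfloor\si\rfloor+1$. The operator
$Sf=(f(\ga')^{-\la})\circ\ga^{-1}$ is bounded on $X^0$ and on $X^N$, and it
acts at each time $t$ by a linear operator $S_t$. Taking $f$ independent of
$t$, we see that the $S_t$ are uniformly bounded on $L^2$ and on $H^N$. By
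interpolation they are uniformly bounded on $H^\si$. As $S$ preserves the dense
subspace $X^N$ of $X^\si$, it preserves $X^\si$. In particular
$m=Sm_0\in X^\si$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By lemma \ref{reg}, $u\in C([0,T),H^s)$. Its flow is $\ga$, its initial value
is $u_0$, and $\Theta^*_\ga m=m_0$ by construction. So $u$ is a solution by
proposition \ref{orbit}.

Let $v$ be any solution with initial value $u_0$, and let $\eta$ be its flow.
Proposition \ref{orbit} gives $\Theta^*_\eta\Phi v=m_0$, that is, $v=u_\eta$.
Then $\eta$ solves \eqref{ode}. Hence $\eta$ is a restriction of $\ga$, and $v$
is a restriction of $u$.
\end{proof}

Formula \eqref{log} also yields a persistence criterion; compare
\cite[Proposition 6.3]{TV}.

\begin{proposition}\label{per}
If $T<\infty$, then $\int_0^T\|u'(t)\|_\infty\,dt=\infty$.
\end{proposition}

\begin{proof}
If the integral is finite, then $\ga$ stays in some $\D_R$ by \eqref{log}, and
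$\dot\ga$ is bounded in $C^1$ by lemma \ref{lip}. So $\ga(t)$ has a limit as
$t\to T$, and this limit lies in $\D_{2R}$. Picard's theorem continues $\ga$
beyond $T$, contradicting maximality.
\end{proof}

\begin{remark}
Continuous dependence on the data is not part of theorem \ref{global}, but it
follows from the same argument. Let $u_0^n\to u_0^\infty=u_0$ in $H^s$ and
$T_0<T$. The formulas in lemma \ref{lip} are linear in $m_0$, so the
corresponding vector fields converge to $F$ uniformly on each $\D_R$. By
Gronwall's inequality, the solutions $\ga_n$ of \eqref{ode} exist on $[0,T_0]$
for all $n$ beyond some $n_0$, and converge to $\ga$ in $C^1$ uniformly in $t$.
The proof of lemma \ref{reg} now applies with $X^q=C(P,H^q)$, where $P$ is the
compact space $[0,T_0]\times\{n_0,n_0+1,\dots,\infty\}$. It gives $u^n\to u$ in
$C([0,T_0],H^s)$.
\end{remark}

It remains to bring in the sign of the momentum.

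\begin{proof}[Proof of Theorem \ref{global}]
Let $u$ be the solution given by theorem \ref{local}. Since $m_0\ge0$, we have
$m=(m_0(\ga')^{-\la})\circ\ga^{-1}\ge0$ on $[0,T)$. Applying $\Phi$ to
\eqref{div} and integrating over the circle, we find
\[
\frac{d}{dt}\int_{S^1}m\,dx=(1-\la)\int_{S^1}u'\,\Phi u\,dx=0,
\]
because $\Phi$ is symmetric and commutes with $\partial_x$. Therefore, by
\eqref{green},
\[
\|u'(t)\|_\infty\le\max_{[0,1]}|g'|\int_{S^1}m(t)\,dx
=\max_{[0,1]}|g'|\int_{S^1}m_0\,dx\qquad(0\le t<T).
\]
Proposition \ref{per} gives $T=\infty$, and uniqueness is contained in theorem
\ref{local}.
\end{proof}

\end{document}
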